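\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.5in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem*{clm}{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\sats}{\models}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}

\begin{document}
\title{Diamonds in mice, by counting}
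\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Schlutzenberg's theorem that a mouse satisfies
$\diamondsuit^+_{\kappa\gamma}$ whenever $\om_1\leq\gamma<\kappa$ and $\kappa$
is regular, and $\diamondsuit^+_{\kappa\kappa}$ whenever $\kappa>\om$ is regular
and not ineffable. A counting argument replaces both the direct limit
construction and the bicephalus comparison. It also yields
$\diamondsuit^*_{\kappa\om_1}$ for singular $\kappa$, with no assumption on
self-iterability or on the $\om_1$ of the mouse.

If extenders of superstrong type are admitted, the two $\diamondsuit^+$ theorems
hold at $\kappa$ exactly when $\kappa$ is not the successor of a
$\kappa$-ineffable cardinal.
\end{abstract}

Let $\gamma\leq\kappa$ be uncountable cardinals. Call a function $F$ on
$\pow_\gamma(\kappa)$ \emph{small} if $F(X)\sub\pow(X)$ and $|F(X)|\leq|X|$ for
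every $X$. We consider two relatives of Jensen's $\diamondsuit_\kappa$.
\begin{enumerate}[label=--]
\item $\diamondsuit^*_{\kappa\gamma}$: for some small $F$, each $A\sub\kappa$
satisfies $A\cap X\in F(X)$ for club many $X\in\pow_\gamma(\kappa)$.
\item $\diamondsuit^+_{\kappa\gamma}$, for regular $\kappa$: for some small $F$,
each $A\sub\kappa$ admits an unbounded $B\sub\kappa$ such that $A\cap X$ and
$B\cap X$ belong to $F(X)$ whenever $X\in\pow_\gamma(\kappa)$ has limit
ordertype and $B\cap X$ is cofinal in $X$.
\end{enumerate}
The second implies the first: take the club of nonempty $X$ closed under
$\xi\mapsto\min(B\setminus(\xi+1))$. A regular $\kappa>\om$ is \emph{ineffable}
if, given any sets $S_\alpha\sub\alpha$ for $\alpha<\kappa$, some $Y\sub\kappa$
satisfies $Y\cap\alpha=S_\alpha$ for stationarily many $\alpha$.

For $L$, the next two theorems are due to Jensen \cite{jensen}. Schindler and
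Steel \cite{sile} used self-iterability to prove a version of the first for tame
mice, with $\gamma>\om_1$ and with attention restricted to uncountable $X$. The
general statements are Schlutzenberg's \cite{diamonds}, who assumes slightly
more about the height of $M$.

By a \emph{mouse} we mean a $(0,\om_1+1)$-iterable short extender premouse in
the sense of Mitchell and Steel \cite{fsit,outline}. The wider class in which
extenders of superstrong type are admitted is treated in Theorem \ref{tm:ss}.

\begin{tm}\label{tm:plus}
Suppose $M$ is a mouse, $\gamma<\kappa$ are uncountable cardinals of $M$,
$\kappa$ is regular in $M$, and $\kappa^{+M}<\OR^M$. Then
$\diamondsuit^+_{\kappa\gamma}$ holds in $M$.
\end{tm}

\begin{tm}\label{tm:kk}
Suppose $M$ is a mouse in which $\kappa$ is regular, uncountable and not
ineffable, and $\kappa^{+M}<\OR^M$. Then $\diamondsuit^+_{\kappa\kappa}$ holds
in $M$.
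\end{tm}

As in the earlier proofs, we put $A$ into a level $N$, collapse the hull of
$\sup X$ in $N$ to a level $\bar N$, and read off the guesses from $\bar N$. The
difficulty is to keep $F(X)$ small. In \cite{jensen,diamonds} one shows that
$\bar N$ belongs to a prescribed hull of size $|X|$. For this one collapses that
hull, forms a direct limit of models in the collapse, and identifies the limit
with a level. In \cite{diamonds} the identification uses the iterability and
comparison of the bicephali of \cite{inheriting}.

We instead count the possible values of $\bar N$. The set $B$ records the
ordertypes of the hulls of $N$, and a pigeonhole argument shows that at most
$|X|$ levels can have such ordertypes recorded cofinally often in $X$. The fine
structure behind this count is just soundness. Apart from the wellfoundedness of
ultrapowers, the only consequence of iterability that we use is ordinary
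condensation, which the earlier proofs also need.

The count does not require $\sup X$ to be regular in $\bar N$, so it applies to
singular $\kappa$ as well.

\begin{tm}\label{tm:star}
Suppose $M$ is a mouse, $\gamma\leq\kappa$ are uncountable cardinals of $M$, and
$\kappa^{+M}<\OR^M$. If $\gamma<\kappa$ or $\gamma=\om_1^M$, then
$\diamondsuit^*_{\kappa\gamma}$ holds in $M$.
\end{tm}

For tame $M\sats\ZFC$ and $\gamma>\om_1^M$ this is in \cite{sile}, where the
case $\gamma=\om_1^M$ was left open. That case is obtained in \cite{diamonds}
provided that $\om_1^M=\om_1$ or $M$ is sufficiently self-iterable. Neither
hypothesis is needed here.

The premice of \cite{inheriting} may carry extenders of superstrong type, and
\cite{diamonds} does not exclude these. For such mice one case has to be set
aside. A regular $\theta>\om$ is \emph{$\kappa$-ineffable} if, given any sets
$T_x\sub x$ for $x\in\pow_\theta(\kappa)$, some $Y\sub\kappa$ satisfies
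$Y\cap x=T_x$ for stationarily many $x$.

\begin{tm}\label{tm:ss}
Allow $M$ to have extenders of superstrong type. Let $\kappa$ be an uncountable
cardinal of $M$ with $\kappa^{+M}<\OR^M$.
\begin{enumerate}[label=(\alph*)]
\item If $M\sats$ ``$\kappa=\theta^+$ and $\theta$ is $\kappa$-ineffable'', then
$\diamondsuit^*_{\kappa\theta}$, $\diamondsuit^+_{\kappa\theta}$ and
$\diamondsuit^+_{\kappa\kappa}$ all fail in $M$.
\item If there is no such $\theta$, then Theorems \ref{tm:plus}--\ref{tm:star}
hold for $M$ and $\kappa$.
\item Their instances with $\gamma=\om_1^M$ hold in either case.
\end{enumerate}
\end{tm}

So in the wider class we prove the theorems for every pair $(M,\kappa)$ for
which they are true. Their unrestricted form for that class is equivalent to the
assertion that case (a) never occurs. We do not prove that assertion, and we
expect it to be false under suitable large cardinal and iterability hypotheses;
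see the end of \S\ref{sec:ss}.

Several of our ingredients are borrowed. Building $B$ from the heights of
collapsed hulls, and the use of non-ineffability, come from \cite{jensen}. The
approximation of a Skolem function in Lemma \ref{lem:chain} is a device from
Jensen's proof of $\square$ \cite{fine}. The functions $o_N$ below are close to
the fine structural scales of Donder, Jensen and Stanley \cite{djs} and of Adolf
and Ben-Neria \cite{abn}. The count is modelled on Shelah's argument that
approachable points of a scale are good (see \cite{cummings}), and is related to
Todorcevic's construction of Kurepa families from squares \cite{walks}.

\section{$\diamondsuit^+_{\kappa\gamma}$ and $\diamondsuit^+_{\kappa\kappa}$}
\label{sec:plus}

Fix $M$ and an uncountable $M$-cardinal $\kappa$ with $\kappa^{+M}<\OR^M$. We
work in $M$; in particular, cardinalities and cofinalities are those of $M$. Our
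constructions take place in $M|\kappa^+$, which models $\ZFC^-$ and has universe
$H_{\kappa^+}$. The functions $F$ will be definable over it, and hence in $M$.

As usual, $P|\beta$ is the segment of $P$ of height $\beta$, and $P||\beta$ is
that segment without its top extender. For passive $N$, let $\Hull^N(Z)$ be the
elementary substructure of points definable over $N$ from parameters in $Z$, and
put
\[ o_N(\zeta)=\otp\bigl(\OR\cap\Hull^N(\zeta)\bigr). \]
If $\pi:\bar N\to N$ is the uncollapse of $\Hull^N(\alpha)$, then $\pi$ maps
$\Hull^{\bar N}(\zeta)$ onto $\Hull^N(\zeta)$ for each $\zeta\leq\alpha$. Hence
\begin{equation}\label{eq:coh}
\bar N=\Hull^{\bar N}(\alpha)\quad\text{and}\quad
o_{\bar N}\rest\alpha=o_N\rest\alpha .
\end{equation}
Also, for passive $N'\pins N$ and $\zeta<\OR^{N'}$,
\begin{equation}\label{eq:less}
\OR^{N'}\in\Hull^N(\zeta)\ \Longrightarrow\ o_{N'}(\zeta)<o_N(\zeta),
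\end{equation}
since then $\Hull^N(\zeta)$ contains all of $\Hull^{N'}(\zeta)$ as well as the
larger ordinal $\OR^{N'}$.

For limit $\alpha\leq\kappa$, let $P_\alpha=M|\kappa^+$ if $M|\alpha$ is
passive, and let $P_\alpha=\Ult(M||\alpha,E)$ if $M|\alpha$ has top extender
$E$. Each $P_\alpha$ is a premouse modelling $\ZFC^-$. We read
$\kappa^{+P_\kappa}$ as $\kappa^+$. We use the following instances of
condensation; see \cite[Theorem 5.1]{outline} and \cite[pp.~87--88]{fsit}, or
\cite[Theorem 5.2]{inheriting} for our iterability hypothesis and for
superstrong extenders. Clause (ii) is needed only for singular $\kappa$.

\begin{fact}\label{fact:cond}
Let $K\pins M|\kappa^+$ be passive with $\rho_\om^K=\kappa$. Let $H$ be a
premouse, let $\om\leq\alpha<\min(\kappa,\OR^H)$, and let $\pi:H\to K$ be the
identity on $\alpha$. Then $H\pins P_\alpha$, provided that either
\begin{enumerate}[label=(\roman*)]
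\item $\pi$ is elementary and $\rho_\om^H=\alpha$, or
\item $\pi$ is $\Sigma_1$-elementary, $H$ is $1$-sound and $\rho_1^H=\alpha$.
\end{enumerate}
\end{fact}

For active levels we recall a standard calculation. Let $Q$ be active, with top
extender $E$ of critical point $\mu$ and natural length $\nu$. Let
$i:Q||\OR^Q\to U$ be the ultrapower map, so $\OR^Q=\nu^{+U}\leq i(\mu^{+Q})$.
For limit $\xi<\mu^{+Q}$ define
\[ e_\xi(a,h)=i(h)(a),\qquad\text{where }a\in[\nu]^{<\om},\quad
h\in Q||\xi,\quad h:[\mu]^{<\om}\to\OR. \]
If $s\in Q$ maps $\mu$ onto $Q||\xi$, then $e_\xi$ is computed from $s$ and
$i(s)$. So $e_\xi$ belongs to $U$ and has size at most $\nu$ there. These
functions form a chain whose union has range $i(\mu^{+Q})$. Thus, if
$\tau\in(\nu,i(\mu^{+Q})]$ is regular in $U$, then
$\xi\mapsto\sup(\tau\cap\rg(e_\xi))$ is a nondecreasing cofinal map into $\tau$,
and $\cof(\tau)=\cof(\mu^{+Q})$. When $E$ is not of superstrong type we have
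$\nu^{++U}<i(\mu)$, so this applies to both $\nu^{+U}$ and $\nu^{++U}$.
Therefore
\begin{equation}\label{eq:cof}
\cof(\alpha^{+P_\alpha})=\cof(\alpha)\quad
\text{if $M|\alpha$ is active and not of superstrong type.}
\end{equation}

The next lemma is the form in which we use soundness.

\begin{lem}\label{lem:chain}
Let $P=P_\alpha$ and let $\delta\in(\alpha,\alpha^{+P})$ be a limit ordinal such
that $P||\delta\sats$ ``every set has size at most $\alpha$''. Then there is a
$\sub$-chain $\Gg\sub P||\delta$ of partial functions from $\alpha$ to $\delta$
whose union is onto $\delta$.
\end{lem}

\begin{proof}
First suppose $P|\delta$ is passive. Let $K\pins P$ be least with
$\delta\leq\OR^K$ and $\rho_\om^K\leq\alpha$. Then $\delta=\OR^K$ or
$\delta=\alpha^{+K}$, so there is $n$ with
$\rho_{n+1}^K\leq\alpha<\delta\leq\rho_n^K$. Let $R$ be the $n$th reduct (master
code structure) of $K$, an amenable structure of height $\rho_n^K$. Since $K$ is
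sound, the $\Sigma_1$ Skolem function of $R$ gives a partial map from $\alpha$
onto $\delta$. Its graph is defined over $R$ by a formula
$\exists z\,\varphi(z,\xi,\beta)$, where $\varphi$ is $\Sigma_0$ with
parameters. For each stage $S\in R$ of the Jensen $S$-hierarchy of $R$, put
\[ g_S=\{(\xi,\beta)\in S\mid R\sats\exists z\in S\ \varphi(z,\xi,\beta)\}. \]
These functions form a chain whose union is the given map, and they belong to
$K$ by amenability. If $\delta<\OR^K$, then $\delta$ is regular in $K$, so each
$g_S$ has bounded range and belongs to $K||\delta$ by acceptability.

If $Q=P|\delta$ is active, use the functions $e_\xi$ above. Fix $t\in Q$ mapping
$\alpha$ onto $[\nu]^{<\om}\times Q|\mu^{+Q}$, and take the functions
$(e_\xi\circ t)\cap(\alpha\times\delta)$. They belong to $U$, where $\delta$ is
regular, and hence to $U|\delta=P||\delta$.
\end{proof}

\begin{dfn}
Let $X\in\pow_\kappa(\kappa)$ have limit ordertype, and let $\alpha=\sup X$. An
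\emph{$X$-level} is a passive $N\pins P_\alpha$ such that $\alpha<\OR^N$,
$N=\Hull^N(\alpha)$, and $o_N(\zeta)\in X$ for cofinally many $\zeta\in X$.
\end{dfn}

Every $X$-level has height below $\alpha^{+P_\alpha}$. Here is the count.

\begin{lem}\label{lem:count}
Let $\Nn$ be a family of $X$-levels and let $\alpha=\sup X$. Then
$|\Nn|\leq|X|$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the heights of the members of $\Nn$ are bounded in $\alpha^{+P_\alpha}$;
\item $M|\alpha$ is passive and $|X|<|\alpha|$;
\item $M|\alpha$ is active and not of superstrong type.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $|\Nn|>|X|$. Write $P=P_\alpha$ and $\lambda=|X|^+$. Let $D$ consist of
the first $\lambda$ heights of members of $\Nn$, and let $\delta=\sup D$, so
that $\cof(\delta)=\lambda$. Then $\delta<\alpha^{+P}$. This is immediate in
case (a); in case (b) we have $\lambda<\alpha^+$; and in case (c),
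\eqref{eq:cof} gives $\cof(\alpha^{+P})\leq|X|$.

Each $P|\beta$ with $\beta\in D$ is its own hull of $\alpha$, so in $P||\delta$
every set has size at most $\alpha$. Take $\Gg$ from Lemma \ref{lem:chain} and
let $f=\bigcup\Gg$. The sets $f[\xi]$, for $\xi\in X$, cover $D$. Shrinking $D$
while keeping its size, we may therefore assume that $D\sub f[\xi]$ for a single
$\xi<\alpha$.

For every pair $(\zeta,\eta)\in X^2$ for which it is possible, choose one
$\beta\in D$ with $o_{P|\beta}(\zeta)=\eta$. Let $D_0$ be the set of chosen
ordinals, so $|D_0|<\lambda$.

There is $g\in\Gg$ with $D_0\sub g[\xi]$. Indeed, for $\beta\in D_0$ pick
$g_\beta\in\Gg$ with $\beta\in g_\beta[\xi]$. Each $g_\beta$ has range bounded
in $\delta$, and as $|D_0|<\cof(\delta)$, there is a common bound. Since $\Gg$
is a chain, any $g\in\Gg$ taking a value above that bound extends every
$g_\beta$.

Now take $\beta\in D$ with $g\in N=P|\beta$. As $N$ is an $X$-level, there is
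$\zeta\in X\setminus\xi$ with $g\in\Hull^N(\zeta)$ and $o_N(\zeta)\in X$. Then
$D_0\sub g[\xi]\sub\Hull^N(\zeta)$, so \eqref{eq:less} gives
\[ o_{P|\beta_0}(\zeta)<o_N(\zeta)\quad\text{for every }\beta_0\in D_0. \]
But $D_0$ contains an ordinal chosen for the pair $(\zeta,o_N(\zeta))$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:plus}]
Code triples of ordinals by G\"odel pairing, so that a code
$\langle a,\zeta,\eta\rangle$ is at least as large as its coordinates and
$\kappa$ is closed under coding. Suppose $X\in\pow_\gamma(\kappa)$ has limit
ordertype and $\alpha=\sup X\geq\gamma$. Let $X'$ consist of the members of $X$
and their coordinates. Then $X'$ is cofinal in $\alpha$ and $|X'|=|X|$. Let
$\Nn_X$ be the set of all $X'$-levels, and put
\begin{equation}\label{eq:F}
F(X)=\bigl\{Y\cap X\bigm|
Y\in\Hull^{M|\kappa}(X'\cup\{\alpha\}\cup\Nn_X)\bigr\}.
\end{equation}
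For other $X$ put $F(X)=\emptyset$. By Lemma \ref{lem:count}(b,c), $F$ is small.

Let $A\sub\kappa$. Choose a passive $N\pins M|\kappa^+$ with $A,\kappa\in N$ and
$\rho_\om^N=\kappa$; the next level after any sufficiently high level projecting
to $\kappa$ will do. By soundness $N=\Hull^N(\kappa)$, so we can fix
$a\in[\gamma,\kappa)$ with $A,\kappa\in\Hull^N(\{a\})$. Define
\begin{align*}
b(\zeta)&=\langle a,\zeta,o_N(\zeta)\rangle\quad\text{for }\zeta<\kappa,\\
C&=\{\zeta\in(a,\kappa)\mid\Hull^N(\zeta)\cap\kappa=\zeta
\text{ and }b[\zeta]\sub\zeta\},\\
B&=b[C].
\end{align*}
Then $C$ is club in $\kappa$, and $\zeta\leq b(\zeta)<\zeta'$ whenever
$\zeta<\zeta'$ are in $C$. In particular $B$ is unbounded.

Suppose $X\in\pow_\gamma(\kappa)$ has limit ordertype and $B\cap X$ is cofinal
in $\alpha=\sup X$. The ordinals $\zeta\in C$ with $b(\zeta)\in X$ are then
cofinal in $\alpha$. Thus $\alpha\in C$, and $a,\zeta,o_N(\zeta)\in X'$ for each
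such $\zeta$. Let $\pi:\bar N\to N$ be the uncollapse of $\Hull^N(\alpha)$. Then
$\pi(\alpha)=\kappa$, so $\rho_\om^{\bar N}=\alpha$, and Fact
\ref{fact:cond}(i) gives $\bar N\pins P_\alpha$. By \eqref{eq:coh}, $\bar N$ is
an $X'$-level, so $\bar N\in\Nn_X$.

Finally, $A\cap\alpha=\pi^{-1}(A)$ is definable over $\bar N$ from $a$, and
$B\cap\alpha$ is obtained from $(\bar N,\alpha,a)$ just as $B$ was from
$(N,\kappa,a)$. Both sets therefore lie in the hull in \eqref{eq:F}, and so
$A\cap X,B\cap X\in F(X)$.
\end{proof}

The last two paragraphs use nothing about $\Nn_X$ except that
$\bar N\in\Nn_X$. So we may discard other levels from $\Nn_X$, and a more
careful choice of $N$ lets us discard more of them.

\begin{lem}\label{lem:reflect}
Let $\psi$ be $\Pi_2$ and suppose $M|\kappa^+\sats\psi(w)$. Then there is a
passive $N\pins M|\kappa^+$ with $\kappa,w\in N$, $\rho_\om^N=\kappa$ and
$N\sats\psi(w)$.
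\end{lem}

\begin{proof}
Take the least $\beta<\kappa^+$ such that $N=M||\beta$ contains $\kappa,w$ and
satisfies both $\psi(w)$ and ``every set has size at most $\kappa$''. The
$\Sigma_1$-hull of $\kappa\cup\{\kappa,w\}$ in $N$ is transitive and satisfies
these two $\Pi_2$ statements, so by minimality it is all of $N$. Hence
$N\not\sats\ZFC^-$, which implies that $M|\beta$ is passive. Also
$\rho_1^N\leq\kappa$, and as $\kappa$ is a cardinal, $\rho_\om^N=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:kk}]
Let $\vec S=\langle S_\alpha\rangle_{\alpha<\kappa}$ witness that $\kappa$ is
not ineffable. For every $X\in\pow_\kappa(\kappa)$ of limit ordertype, with
$\alpha=\sup X$, define $F(X)$ by \eqref{eq:F}, where now $\Nn_X$ consists of
the $X'$-levels which do not contain $S_\alpha$. If $M|\alpha$ is passive, then
$S_\alpha\in M|\alpha^+$, so their heights are bounded in $\alpha^+$. Thus $F$
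is small by Lemma \ref{lem:count}(a,c).

Given $A$, use Lemma \ref{lem:reflect} to choose $N$ containing $A,\vec S$ and
satisfying
\[ \text{``for each $Y\sub\kappa$ there is a club $Z\sub\kappa$ with
$Y\cap\xi\neq S_\xi$ for all $\xi\in Z$''.} \]
Choose $a<\kappa$ with $A,\kappa,\vec S\in\Hull^N(\{a\})$, and continue as in
the previous proof. We only have to check that $S_\alpha\notin\bar N$. Otherwise
let $Y=\pi(S_\alpha)$, and take a club $Z\in\rg(\pi)$ as displayed. Since
$\alpha$ is the critical point of $\pi$ and $\pi(\alpha)=\kappa$, we have
$\alpha\in Z$ and $Y\cap\alpha=S_\alpha$, a contradiction.
\end{proof}

\section{$\diamondsuit^*_{\kappa\gamma}$}\label{sec:star}

\begin{proof}[Proof of Theorem \ref{tm:star}]
For regular $\kappa$, apply Theorem \ref{tm:plus}, or Theorem \ref{tm:kk} if
$\kappa=\om_1$. So let $\kappa$ be singular. If $X\in\pow_\gamma(\kappa)$ has
limit ordertype and $\sup X$ is a cardinal $\geq\gamma$, put
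\[ F(X)=\{Y\cap X\mid Y\in\Hull^{Q}(X)\text{ for some $X$-level }Q\}. \]
Otherwise put $F(X)=\emptyset$. Cardinals do not index extenders, so $F$ is
small by Lemma \ref{lem:count}(b).

Given $A\sub\kappa$, choose $N$ and $a$ as in the proof of Theorem
\ref{tm:plus}. For $\alpha\in(a,\kappa]$ let $\pi_\alpha:N_\alpha\to N$ be the
uncollapse of $\Hull^N(\alpha)$; so $N_\kappa=N$. The following is a familiar
use of solidity witnesses; compare \cite[\S2]{definability}.

\begin{clm}
$N_\alpha\pins M$ for all sufficiently large cardinals $\alpha<\kappa$.
\end{clm}

\begin{proof}
Let $K=\J(N)$ be the next level of $M$, and let $H=\J(N_\alpha)$. The map
$\pi_\alpha$ extends to a $\Sigma_1$-elementary $\sigma:H\to K$ whose range is
the $\Sigma_1$-hull of $\alpha\cup\{N\}$. These hulls increase with
$\alpha<\kappa$ and have union $K$, so $\rho_1^K=\kappa$. Let $p=p_1^K$. As $K$
is sound, for all large $\alpha$ the range of $\sigma$ contains $p$ and its
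solidity witnesses, and $N$ lies in the $\Sigma_1$-hull of $\alpha\cup\{p\}$.

For such a cardinal $\alpha$, let $\bar p=\sigma^{-1}(p)$. Then $H$ is the
$\Sigma_1$-hull of $\alpha\cup\{\bar p\}$, so $\rho_1^H\leq\alpha$. Equality
holds, since every bounded subset of $\alpha$ in $M$ belongs to
$M|\alpha\sub H$. The preimages of the witnesses are generalized solidity
witnesses for $\bar p$. Hence $\bar p=p_1^H$ and $H$ is $1$-sound. Fact
\ref{fact:cond}(ii) now gives $H\pins M$.
\end{proof}

Fix $\alpha_0\in[\gamma,\kappa)$ beyond which the claim holds. Club many
$X\in\pow_\gamma(\kappa)$ contain $a$ and $\alpha_0$ and are closed under $o_N$
and $\zeta\mapsto\zeta^+$. For such $X$, the ordinal $\alpha=\sup X$ is a
cardinal in $(\alpha_0,\kappa]$, and $N_\alpha$ is an $X$-level by the claim and
\eqref{eq:coh}. The set $\pi_\alpha^{-1}(A)$ lies in $\Hull^{N_\alpha}(\{a\})$
and agrees with $A$ below $\alpha$. So $A\cap X\in F(X)$.
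\end{proof}

\section{Extenders of superstrong type}\label{sec:ss}

Now admit extenders of superstrong type, as in \cite{inheriting}. The lemmas
above and the argument for singular $\kappa$ are unaffected. For regular
$\kappa$, we still need to make $\Nn_X$ small when $M|\sup X$ has superstrong
type. We do so by pulling a least counterexample back along the ultrapower map,
in the manner of the analysis of subcompactness in \cite{sz}.

\begin{proof}[Proof of Theorem \ref{tm:ss}]
For (a), let $F$ be small on $\pow_\theta(\kappa)$. By Cantor's theorem we can
pick $T_x\in\pow(x)\setminus F(x)$ for each $x$. A set $Y$ with $Y\cap x=T_x$
stationarily often shows that $F$ does not witness
$\diamondsuit^*_{\kappa\theta}$. The other two principles imply this one.

For (b) and (c) we may assume $\kappa$ is regular. Suppose $\alpha$ belongs to
one of the clubs $C$ of \S\ref{sec:plus}, so that
$M||\alpha\preccurlyeq M|\kappa$. Suppose also that $M|\alpha$ has superstrong
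type, with critical point $\mu$ and ultrapower map $i:M||\alpha\to P_\alpha$.
Then $\theta=i(\mu)$ is the largest cardinal of $M||\alpha$ and is inaccessible
there. So $\theta$ is inaccessible, $\kappa=\theta^+$, and
\begin{equation}\label{eq:ss}
\alpha=i(\mu^+),\qquad\cof(\alpha)=\mu^+,\qquad
P_\alpha|\alpha^{+P_\alpha}=i(M|\mu^{++}).
\end{equation}
Thus if $X$ is countable, or if $\kappa$ is not the successor of an
inaccessible, we lose nothing by setting $\Nn_X=\emptyset$ whenever $M|\sup X$
has superstrong type. This proves (c). It reduces (b) to the case that
$\kappa=\theta^+$, where $\theta$ is inaccessible and not $\kappa$-ineffable.

Let $I=\pow_\theta(\kappa)$. A \emph{list} is a sequence
$T=\langle T_x\rangle_{x\in I}$ with $T_x\sub x$. For $Y\sub\kappa$, a
\emph{refutation} of $(T,Y)$ is a function $g:\kappa^{<\om}\to\kappa$ such that
$T_x\neq Y\cap x$ whenever $x\in I$ is closed under $g$ and
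$x\cap\theta\in\theta$. By the usual description of the club filter, a
refutation exists exactly when $\{x\mid T_x=Y\cap x\}$ is nonstationary.

Let $T$ be the $M$-least list such that $(T,Y)$ has a refutation for every $Y$.
For each earlier list $T'$, choose $h(T')\sub\kappa$ such that $(T',h(T'))$ has
none. Put $w=(\theta,\kappa,I,T,h)\in M|\kappa^+$. Let $\psi(w)$ be the $\Pi_2$
statement that
\begin{enumerate}[label=--]
\item $I=\pow_\theta(\kappa)$, $T$ is a list, and every $(T,Y)$ has a
refutation; and
\item for every list $T'$ preceding $T$, $h(T')$ is a subset of $\kappa$ and
$(T',h(T'))$ has no refutation.
\end{enumerate}
Fix a surjection $e$ from $\kappa$ onto the transitive closure of $\{w\}$.

By Lemma \ref{lem:reflect}, in the proofs of Theorems \ref{tm:plus} and
\ref{tm:kk} we may further require that $N\sats\psi(w)$ and
$w,e\in\Hull^N(\{a\})$. Call $\bar N$ \emph{relevant at $\alpha$} if it is the
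collapse of $\Hull^N(\alpha)$ for some such choice of $(N,a)$ whose club $C$
contains $\alpha$. When $\alpha=\sup X$ and $M|\alpha$ has superstrong type,
keep in $\Nn_X$ only the levels relevant at $\alpha$. The required guesses are
still made. By Lemma \ref{lem:count}(a), it remains to prove the following.

\begin{clm}
If $M|\alpha$ has superstrong type, the heights of the levels relevant at
$\alpha$ are bounded in $\alpha^{+P_\alpha}$.
\end{clm}

Suppose not. Then their union is $R=P_\alpha|\alpha^{+P_\alpha}$, and
\eqref{eq:ss} applies. Each of the hulls in question meets the transitive
closure of $\{w\}$ in $e[\alpha]$. So they all collapse $w$ to the same tuple
$\bar w=(\theta,\alpha,\bar I,\bar T,\bar h)$. Since $\Pi_2$ statements pass to
unions of chains, $R\sats\psi(\bar w)$. Thus $R$ sees $\bar T$ as the least list
on $\pow_\theta(\alpha)$ for which every subset of $\alpha$ is refuted. As
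$R,\theta,\alpha\in\rg(i)$, it follows that $\bar T\in\rg(i)$.

Let $x=i[\mu^+]=\alpha\cap\rg(i)$. Then $x\in I$ and $x\cap\theta=\mu$. Put
\[ Y=i(\{\xi<\mu^+\mid i(\xi)\in T_x\}), \]
so $Y\in R$, $Y\sub\alpha$ and $Y\cap x=T_x$. The least refutation $g$ of
$(\bar T,Y)$ in the sense of $R$ belongs to $\rg(i)$, so $x$ is closed under
$g$. Take a relevant $\bar N$ containing $Y$ and $g$, with uncollapse map $\pi$.
Then $\pi(g)$ is a refutation of $(T,\pi(Y))$. But $\pi(g)$ extends $g$, so $x$
is closed under $\pi(g)$, while $\pi(Y)\cap x=Y\cap x=T_x$. This contradiction
proves the claim and the theorem.
\end{proof}

We end with two comments on case (a), neither of which is used above. First, a
$\theta^+$-supercompact $\theta$ is $\theta^+$-ineffable, and the latter
property depends only on $H_{\theta^{++}}$. One therefore expects case (a) to
occur in short extender initial segments of mice with long extenders, although
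we do not construct an example. Second, the argument of \cite{diamonds} does not
appear to rule the case out. It bounds the height of its direct limit by using
the singularity of $\alpha=\sup X$. When $M|\alpha$ is active, however, the
limit has to be placed in an ultrapower in which the ordinal corresponding to
$\alpha$ is regular. In our proof this situation is handled by \eqref{eq:cof},
which is exactly the statement that fails for extenders of superstrong type.

\end{document}
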